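\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\def\RR{\mathbb R}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\SS{\mathbb S}
\def\sclr#1#2{\langle #1,#2\rangle}
\def\dd{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[On the exit time from a convex cone]{On the exit time from a convex cone for Brownian motion: wedges are extremal in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Brownian motion stays in a cone up to time $t$ with probability of order $t^{-p/2}$, and beyond dimension two the exponent $p$ is rarely explicit. We prove that if a cone occupies a proportion $\omega$ of the space, and if the cone or its complement is convex, then $p\leq 1/(2\omega)$, with equality only for wedges. Spitzer's planar formula is thus a sharp bound in every dimension. In spectral terms this is a reverse Faber--Krahn inequality: among convex spherical domains of given volume, lunes are the only maximizers of the first Dirichlet eigenvalue. We deduce dimension-free bounds on the non-exit probability of Brownian motion with drift in an arbitrary convex cone.
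\end{abstract}

\maketitle

\section{Introduction}

Consider a Brownian motion $B_t$ in $\RR^d$, $d\geq2$, with identity covariance and drift $a$, and write $\PP_x^a$ for its law when $B_0=x$. Given an open cone $C$, put
\[
\tau_C=\inf\{t>0:B_t\notin C\}.
\]
The tail of $\tau_C$ is governed by a number $p=p(C)>0$, the \emph{exponent} of the cone. Without drift,
\begin{equation}\label{eq:tail}
\PP_x^0[\tau_C>t]=\kappa\,u(x)\,t^{-p/2}(1+o(1)),\quad t\to\infty,
\end{equation}
where $\kappa>0$, and $u$ is positive and harmonic in $C$, zero on $\partial C$, and homogeneous of degree $p$. This article is about the relation between $p$ and a far simpler quantity, the normalized solid angle
\[
\omega=\omega(C)=\frac{|C\cap\SS^{d-1}|}{|\SS^{d-1}|}=\lim_{t\to\infty}\PP_x^0[B_t\in C].
\]

In \cite{Sp58}, Spitzer solved the planar case. A cone of opening $\beta$ has $p=\pi/\beta$, that is,
\begin{equation}\label{eq:spitzer}
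p=\frac1{2\omega}.
\end{equation}
In higher dimension, \eqref{eq:tail} is due to DeBlassie \cite{DB87} and to Ba\~nuelos and Smits \cite{BaSm97}. The exponent is then the positive root of
\begin{equation}\label{eq:lambda}
p(p+d-2)=\lambda_1,
\end{equation}
where $\lambda_1$ is the first Dirichlet eigenvalue of $\Theta=C\cap\SS^{d-1}$.

In \cite{GaRa14}, Garbit and Raschel added a drift and identified six regimes. The power of $t$ involves $p$ in the three regimes where the drift lies in the polar cone. In \cite{DeWa15,DeWa19}, Denisov and Wachtel showed that the same exponent governs random walks in cones, and hence the enumeration of lattice paths. It also appears in the work of Hoang and Raschel \cite{HoRa26} on small drifts.

All these results leave $p$ itself undetermined. When $d\geq3$ the eigenvalue $\lambda_1$ has no known expression outside a few families, and even for spherical triangles one relies on numerical methods \cite{BPRT20}. In one direction there is a sharp general estimate: by the spherical Faber--Krahn inequality \cite{Spe73,FrHa76}, circular cones have the smallest exponent for a given solid angle. In the other direction we know of no earlier bound in terms of $\omega$ alone.

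We prove the sharp one. If $C$ or its complement is convex, then in every dimension
\begin{equation}\label{eq:main}
p\leq\frac1{2\omega},
\end{equation}
and Spitzer's formula \eqref{eq:spitzer} holds only if $C$ is the product of a planar cone and $\RR^{d-2}$. Seen as a bound on $\lambda_1$, this has no Euclidean counterpart. Thin rectangles of unit area have arbitrarily large eigenvalues, so reverse Faber--Krahn inequalities in $\RR^d$ need an affine normalization, as in \cite{BuFr16}.

The closest earlier result seems to be a theorem of Bezdek and Schneider \cite{BeSc10}: a convex spherical domain of inradius $r$ satisfies $\omega\leq r/\pi$, with equality for lunes. We shall see that the exponent lies between the two sides of that inequality, in the sense that $\pi/(2r)\leq p\leq1/(2\omega)$.

To prove \eqref{eq:main}, we restrict $u$ to the image of $\SS^2$ under a Gaussian random matrix, and show that $2p\omega$ is the expectation of a weighted count of critical points. Convexity and Morse theory bound this count by $1$. The tools are borrowed. The Kac--Rice formula, and its use together with Morse theory, are the subject of \cite{AdTa07,AzWs09}. Random sections of cones go back to Gr\"unbaum \cite{Gr68}, and are treated with Gaussian matrices in \cite{GKZ19}. The role played by the scalar curvature of the level sets of a harmonic function is reminiscent of Stern's work \cite{St22}.

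\section{Assumptions and statements of results}

\subsection{Assumptions on the cone}
We work with cones of one of the following two types:
\begin{enumerate}[label={\rm(C\arabic*)},ref={\rm(C\arabic*)}]
\item\label{C1} $C$ is a non-empty open convex cone, different from $\RR^d$;
\item\label{C2} $C=\RR^d\setminus\overline K$, where $K$ satisfies \ref{C1}.
\end{enumerate}
No smoothness is required. In both cases $\Theta$ is a connected Lipschitz domain of the sphere. A \emph{wedge} is a cone isometric to
\[
\{\rho e^{i\theta}:\rho>0,\ 0<\theta<\beta\}\times\RR^{d-2},\qquad \beta\in(0,2\pi).
\]
Its trace on the sphere is called a lune. It has $p=\pi/\beta$ and $\omega=\beta/(2\pi)$.

Under \ref{C1}, we write $r$ for the spherical inradius of $\Theta$. For a drift $a\notin C$, let $b\in\partial C$ be the projection of $a$ on $\overline C$, and set
\[
T_a=\bigcup_{\lambda>0}\lambda(C-b),\qquad \omega_a=\omega(T_a).
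\]
Thus $T_a$ is the tangent cone at $b$. It satisfies \ref{C1}, and $\omega_a$ is the Lebesgue density of $C$ at $b$.

\subsection{Main results}
The next statement gathers Theorems \ref{thm:convex}--\ref{thm:drift} of Section \ref{sec:proofs}. Part (i) is the main result.

\begin{maintheorem}
Let $d\geq2$.
\begin{enumerate}[label={\rm(\roman*)}]
\item Under \ref{C1} or \ref{C2}, one has $p\leq1/(2\omega)$, with equality if and only if $C$ is a wedge.
\end{enumerate}
Under \ref{C1}, the following also hold.
\begin{enumerate}[label={\rm(\roman*)},start=2]
\item One has $p\geq\pi/(2r)$, with equality for wedges.
\item There is a unit vector $\xi\in C$ such that, for all $\rho>0$, $v\geq0$ and $t>0$,
\[
\PP_{\rho\xi}^{v\xi}[\tau_C>t]\geq\frac{\omega^2}{4}\Big(\omega\min\big\{1,\rho(v+t^{-1/2})\big\}\Big)^{1/(2\omega)}.
\]
\item For every $x\in C$, as $t\to\infty$,
\[
\PP_x^a[\tau_C>t\mid B_t\in C]\geq
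\begin{cases}
t^{-1/(4\omega_a)+o(1)}&\text{if }a\in\partial C,\\
t^{-1/(2\omega_a)+o(1)}&\text{if }a\notin\overline C.
\end{cases}
\]
\end{enumerate}
The exponents in {\rm(iii)} and {\rm(iv)} are attained by wedges.
\end{maintheorem}

Let us draw some consequences of (i).

\emph{Eigenvalues.} By \eqref{eq:lambda}, lunes are the only maximizers of $\lambda_1$ among convex domains of $\SS^{d-1}$ of given volume. The same holds among complements of convex bodies.

\emph{Moments.} By \eqref{eq:tail}, $\EE_x^0[\tau_C^k]=\infty$ as soon as $k\geq1/(4\omega)$. For instance, a convex cone that fills a quarter of the space has infinite mean exit time, whatever the dimension.

\emph{Coverings.} If the closures of cones $C_1,\dots,C_n$ of type \ref{C1} or \ref{C2} cover $\RR^d$, then $\sum_i1/p(C_i)\geq2$. In particular, the exponents $p,p'$ of a convex cone and of its exterior satisfy $1/p+1/p'\geq2$. This goes in the opposite direction to the Friedland--Hayman inequality $p+p'\geq2$.

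\emph{Random walks.} Let $S_n$ be a centered random walk with invertible covariance $\Sigma$ and finite moments of all orders, and let $C$ satisfy \ref{C1}. By \cite{DeWa15,DeWa19}, if the walk starts deep enough inside $C$, it stays there for $n$ steps with probability equivalent to $cn^{-\vartheta}$, where $c>0$ and $\vartheta=p(\Sigma^{-1/2}C)/2$. By the central limit theorem, $\varrho=\lim_n\PP[S_n\in C]$ is the solid angle of $\Sigma^{-1/2}C$. Hence
\[
\vartheta\leq\frac1{4\varrho}=1-\varrho+\frac{(1-2\varrho)^2}{4\varrho}.
\]
On the half-line, fluctuation theory gives $\vartheta=1-\varrho$ under Spitzer's condition \cite{Ro71}. In a cone, $\vartheta\geq1-\varrho$ whenever $\varrho\geq1/4$, by \cite{FrHa76}. So the one-dimensional formula remains true up to an error quadratic in $1-2\varrho$, uniformly over all convex cones and all dimensions.

\section{The example of three-dimensional cones}

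Walks in the octant lead, after a linear change of coordinates, to trihedral cones. If the dihedral angles are $\beta_1,\beta_2,\beta_3$, then Girard's formula turns \eqref{eq:main} into
\[
p<\frac{2\pi}{\beta_1+\beta_2+\beta_3-\pi}.
\]
The table compares our two bounds with the true exponent. Decimals are rounded, and the two non-integer values of $p$ are numerical (see \cite{BPRT20}).
\[
\begin{array}{l|ccc}
\text{Cone}&\pi/(2r)&p&1/(2\omega)\\\hline
\text{Wedge of opening }\beta\leq\pi&\pi/\beta&\pi/\beta&\pi/\beta\\
\text{Trihedral cone with angles }2\pi/3&1.644&1.826&2\\
\text{Circular cone }\{\sqrt2\,x_3>(x_1^2+x_2^2)^{1/2}\}&1.644&2&2.366\\
\text{Octant}&2.552&3&4\\
\text{Exterior of the octant}&&0.454&0.571
\end{array}
\]

Some assumption on the cone is needed. If $\Theta$ is the band of half-width $\epsilon$ around the equator of $\SS^2$, then $p\sim\pi/(2\epsilon)$ and $\omega\sim\epsilon$ as $\epsilon\to0$, so that $2p\omega\to\pi$.

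\section{Preliminary results}

We first recall how the non-exit probability is expressed through the spectrum of $\Theta$. We then describe the level sets of $u$, and finally establish the formula for $2p\omega$ on which everything rests. Throughout, $C$ satisfies \ref{C1} or \ref{C2}, and $\mu$ is the standard Gaussian measure on $\RR^d$, so that $\omega=\mu(C)$.

\subsection{The non-exit probability}
Let $(m_j)$ be an orthonormal basis of Dirichlet eigenfunctions of $\Theta$, with eigenvalues $\lambda_j$ and with $m_1>0$. Put $\alpha_j=(\lambda_j+(d/2-1)^2)^{1/2}$, so that $\alpha_1=p+d/2-1$, and write $\vec x=x/|x|$. The function $u$ is a positive multiple of $|x|^pm_1(\vec x)$. We extend it by zero to a continuous function on $\RR^d$.

Let $f(x,y)$ be the probability that the Brownian bridge of duration $1$ from $x$ to $y$ stays in $C$. It is positive and continuous on $C\times C$, and zero elsewhere. From \cite{BaSm97}, whose results cover Lipschitz cones, we use \eqref{eq:tail} and the series for the heat kernel. After division by the free heat kernel, that series reads
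\begin{equation}\label{eq:series}
f(x,y)=\frac{(2\pi)^{d/2}e^{-\sclr xy}}{(|x||y|)^{d/2-1}}\sum_{j\geq1}I_{\alpha_j}(|x||y|)\,m_j(\vec x)\,m_j(\vec y),\qquad x,y\in C.
\end{equation}
Here $I_\alpha$ is the modified Bessel function, which satisfies $I_\alpha(z)\geq(z/2)^\alpha/\Gamma(\alpha+1)$. Note that $f(x,y)=f(y,x)=f(\lambda x,y/\lambda)$ for all $\lambda>0$.

Part (a) below is a probabilistic form of \cite[Lemma 3]{GaRa14}.

\begin{lemma}\label{lem:bridge}
Let $x\in C$.
\begin{enumerate}[label={\rm(\alph*)}]
\item For all $a$ and $t$, one has $\PP_x^a[\tau_C>t]=\EE_x^a[f(x,B_t/t)]$.
\item The function $h=f(x,\cdot)$ solves $\frac12\Delta h+\sclr x{\nabla h}=0$ in $C$.
\item Under \ref{C1}, $f(x+x',y+y')\geq f(x,y)$ for all $y\in C$ and $x',y'\in\overline C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $B_t=z$, the path is a bridge of duration $t$, whatever the drift. By scaling, it stays in $C$ with probability $f(x/\sqrt t,z/\sqrt t)=f(x,z/t)$. This proves (a). Letting $t\to\infty$ gives $\PP_y^x[\tau_C=\infty]=f(y,x)=h(y)$, and (b) follows from the Markov property. For (c), add the path $\sigma\mapsto(1-\sigma)x'+\sigma y'$ to the bridge and use $C+\overline C\subset C$.
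\end{proof}

\subsection{Level sets of the harmonic function}

\begin{lemma}\label{lem:convexity}
The function $w=u^{1/p}$ is concave on $C$ under \ref{C1}, and convex on $\RR^d$ under \ref{C2}.
\end{lemma}

\begin{proof}
Under \ref{C1}, the function $x\mapsto\PP_x^0[\tau_C>t]$ is log-concave by Pr\'ekopa's theorem \cite{Pr73}. By \eqref{eq:tail}, so is $u$. Thus $w$ is positive, quasi-concave and homogeneous of degree one on $C$, hence concave.

Under \ref{C2} we use a theorem of Borell \cite{Bo82}: given two nested convex bodies, the probability that Brownian motion reaches the inner one by time $t$ without having left the outer one is a quasi-concave function of the starting point. Apply it to $\overline K\cap\overline{B(0,n)}$ and $\overline{B(0,2n)}$, and let $n\to\infty$. We find that $x\mapsto\PP_x^0[\tau_C>t]$, which is zero on $\overline K$, is quasi-convex on $\RR^d$. By \eqref{eq:tail}, so is $u$. Hence $w$ is the gauge of the convex set $\{u\leq1\}$.
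\end{proof}

Euler's relation $\sclr x{\nabla u}=pu$ shows that $\nabla u$ does not vanish in $C$. At each point $x\in C$ we may therefore define
\[
N=\frac{\nabla u}{|\nabla u|},\qquad s=\sclr xN=\frac{pu}{|\nabla u|}\in(0,|x|],\qquad A=-\frac{\nabla^2u}{|\nabla u|}\Big|_{N^\perp}.
\]
The bilinear form $A$ is the second fundamental form of the level set through $x$. If $k_1,\dots,k_{d-1}$ are its eigenvalues, the mean and scalar curvatures of that level set are
\[
H=\sum_ik_i=\frac{\nabla^2u(N,N)}{|\nabla u|},\qquad S=\sum_{i\neq j}k_ik_j=H^2-\tr A^2.
\]
The second expression for $H$ comes from $\Delta u=0$. On $N^\perp$ we have $\nabla^2u=pw^{p-1}\nabla^2w$, so Lemma \ref{lem:convexity} gives
\begin{equation}\label{eq:sign}
A\geq0\ \text{ under \ref{C1}},\qquad A\leq0\ \text{ under \ref{C2}}.
\end{equation}
In both cases $H$ has constant sign and $S\geq0$.

\subsection{General strategy}
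We compute the integral $\int_C(s^2+2sH)\dd\mu$ in two ways. The first uses the equation satisfied by $u$.

\begin{lemma}\label{lem:ibp}
The function $sH$ is $\mu$-integrable on $C$, and
\[
\int_C(s^2+2sH)\dd\mu=p\,\omega.
\]
\end{lemma}

\begin{proof}
Let $V=sN=pu\nabla u/|\nabla u|^2$. Since $\Delta u=0$,
\[
\operatorname{div}V=p-2pu\,\frac{\nabla^2u(\nabla u,\nabla u)}{|\nabla u|^4}=p-2sH.
\]
Moreover $\sclr xV=s^2$. Gaussian integration by parts then yields, for every smooth $\varphi$ with compact support in $C$,
\begin{equation}\label{eq:ibp}
\int_C\varphi\,(s^2+2sH-p)\dd\mu=\int_C\sclr{\nabla\varphi}V\dd\mu.
\end{equation}
Fix a smooth non-decreasing $\chi$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and take
\[
\varphi_\epsilon=\chi(u/\epsilon)\big(1-\chi(\epsilon|x|)\big).
\]
These functions have compact support in $C$ and increase to $1$ as $\epsilon\downarrow0$. From $\sclr{\nabla u}V=pu$ and $|V|\leq|x|$ we get
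\[
|\sclr{\nabla\varphi_\epsilon}V|\leq p\,(u/\epsilon)\chi'(u/\epsilon)+\epsilon|x|\,\chi'(\epsilon|x|).
\]
This is uniformly bounded and tends to $0$ pointwise, so the right-hand side of \eqref{eq:ibp} tends to $0$. Since $s^2\leq|x|^2$ is integrable and $sH$ has constant sign, monotone convergence finishes the proof.
\end{proof}

The second computation is geometric. Let $G$ be a $d\times3$ matrix with independent standard Gaussian entries. Define
\[
D_G=\{y\in\SS^2:Gy\in C\},\qquad F_G(y)=u(Gy),
\]
and let $Z_G$ be the set of critical points of $F_G$ in $D_G$.

Let $(\varepsilon_1,\varepsilon_2)$ be an orthonormal basis of $y^\perp$. A point $y\in D_G$ is critical exactly when $G\varepsilon_1$ and $G\varepsilon_2$ are orthogonal to $N(Gy)$. In that case we set
\[
M=\big(A(G\varepsilon_i,G\varepsilon_j)\big)_{1\leq i,j\leq2},
\]
where $A$, like $s$ and $\nabla u$ below, is evaluated at $Gy$. The second derivative of $F_G$ along the great circle $y\cos\theta+\varepsilon\sin\theta$ is $\nabla^2u(G\varepsilon,G\varepsilon)-\sclr{\nabla u}{Gy}$. Hence, at a critical point,
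\begin{equation}\label{eq:hessian}
\operatorname{Hess}F_G=-|\nabla u|\,(sI+M).
\end{equation}
For $x\in C$, let also $M_x=(A(g_i,g_j))_{i,j}$, where $A$ is evaluated at $x$ and $g_1,g_2$ are independent standard Gaussian vectors of $N(x)^\perp$. Then
\begin{equation}\label{eq:moments}
\EE[\tr M_x]=2H(x),\qquad \EE[\det M_x]=H^2-\tr A^2=S(x).
\end{equation}

The next lemma is a Kac--Rice formula. As $F_G$ is not a Gaussian field, we include a proof.

\begin{lemma}\label{lem:kacrice}
Almost surely, all points of $Z_G$ are non-degenerate. Moreover, if $\psi(x,M)\geq0$ is a Borel function that depends on $M$ only through its trace and determinant, then
\begin{equation}\label{eq:kacrice}
\EE\sum_{y\in Z_G}\frac{\psi(Gy,M)}{|\det(sI+M)|}=2\int_C\EE[\psi(x,M_x)]\dd\mu(x).
\end{equation}
\end{lemma}

\begin{proof}
Take a finite partition of unity on $\SS^2$ such that each member $\zeta$ is supported in an open set $O$ carrying a smooth orthonormal frame $(\varepsilon_1,\varepsilon_2)$. On $U=\{(G,y):y\in O,\ Gy\in C\}$, the gradient of $F_G$ in this frame is
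\[
\Phi(G,y)=\big(\sclr{\nabla u(Gy)}{G\varepsilon_i(y)}\big)_{i=1,2}\in\RR^2.
\]
For fixed $y$, the vectors $Gy,G\varepsilon_1,G\varepsilon_2$ are linear coordinates on the space of matrices, and they are independent standard Gaussian vectors. Since $\nabla u\neq0$, the map $\Phi(\cdot,y)$ is a submersion. By the parametric form of Sard's theorem, $0$ is a regular value of $\Phi(G,\cdot)$ for almost every $G$. This is the first claim.

Let $J=|\det\partial_y\Phi|$ and $U'=\{J\neq0\}\subset U$. For $\Psi$ continuous with compact support in $U'$, and for $z\in\RR^2$, define
\begin{align*}
\Lambda_1(z)&=\EE\sum_{y:\,\Phi(G,y)=z}\Psi(G,y),\\
\Lambda_2(z)&=\int_O\int_C\EE\big[(\Psi J)(G,y)\,\big|\,Gy=x,\ \Phi(G,y)=z\big]\,\frac{e^{-|z|^2/(2|\nabla u(x)|^2)}}{2\pi|\nabla u(x)|^2}\dd\mu(x)\dd y.
\end{align*}
The conditioning means that $Gy=x$ and $G\varepsilon_i=z_iN(x)/|\nabla u(x)|+g_i$, with $g_1,g_2$ as in the definition of $M_x$. The last factor is the density of $\Phi(G,y)$ given $Gy=x$. For any bounded Borel function $h$ on $\RR^2$, the area formula for $y\mapsto\Phi(G,y)$ and Fubini's theorem give
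\[
\int h\Lambda_1\dd z=\EE\int_Oh(\Phi)\,\Psi J\dd y=\int h\Lambda_2\dd z.
\]
The function $\Lambda_2$ is continuous by dominated convergence, because $x$ ranges over a compact subset of $C$. The function $\Lambda_1$ is continuous because the support of $\Psi$ is covered by finitely many open sets on which $(G,y)\mapsto(G,\Phi)$ is a diffeomorphism. Therefore $\Lambda_1(0)=\Lambda_2(0)$.

Both sides of this equality are integrals of $\Psi$ against locally finite measures on $U'$, so it extends to all Borel $\Psi\geq0$. On $\{\Phi=0\}$ we have $J=|\nabla u|^2|\det(sI+M)|$ by \eqref{eq:hessian}. Choosing $\Psi=\zeta\psi/|\det(sI+M)|$ there, we obtain
\[
\EE\sum_{y\in Z_G}\frac{\zeta(y)\,\psi(Gy,M)}{|\det(sI+M)|}
=\frac1{2\pi}\int_O\zeta\dd y\int_C\EE\big[\psi(x,M_x);\det(sI+M_x)\neq0\big]\dd\mu(x).
\]
Now $\det(sI+M_x)$ is a polynomial in $(g_1,g_2)$ whose value at the origin is $s^2>0$, so it is almost surely non-zero. Summing over $\zeta$ and using $|\SS^2|=4\pi$ gives \eqref{eq:kacrice}.
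\end{proof}

Let us apply \eqref{eq:kacrice} to $\psi=s^2$ and to $\psi=s|\tr M|$. By \eqref{eq:sign}, \eqref{eq:moments} and Lemma \ref{lem:ibp}, both results are finite, and they combine into
\begin{equation}\label{eq:key}
2p\omega=\EE\sum_{y\in Z_G}q(y),\qquad
q(y)=\frac{s^2+s\tr M}{|\det(sI+M)|}=\frac{\det(sI+M)-\det M}{|\det(sI+M)|}.
\end{equation}
To prove \eqref{eq:main}, it remains to see that the sum in \eqref{eq:key} is almost surely at most $1$.

\section{Precise statements and proofs}\label{sec:proofs}

\subsection{Convex cones}
Let $\mathcal G(C)$ be the probability that $G(\RR^3)$ meets $C$. For $d\geq3$, this is the probability that a uniform three-dimensional subspace meets $C$, which is one of the Grassmann angles of \cite{Gr68}. For comparison, $2\omega$ is the probability that a uniform line meets $C$.

\begin{theorem}\label{thm:convex}
Under \ref{C1},
\begin{equation}\label{eq:identity}
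2p\omega+2\int_CS\dd\mu=\mathcal G(C).
\end{equation}
Consequently $p\leq\mathcal G(C)/(2\omega)\leq1/(2\omega)$, and $p=1/(2\omega)$ if and only if $C$ is a wedge.
\end{theorem}

\begin{proof}
The function $W=w\circ G$ is concave and homogeneous of degree one on the convex cone $G^{-1}(C)$. If $y\in Z_G$, then $\nabla W(y)$ is parallel to $y$, and Euler's relation gives $\nabla W(y)=W(y)y$. For every other point $z\in D_G$, concavity implies
\begin{equation}\label{eq:tangent}
W(z)\leq W(y)+\sclr{\nabla W(y)}{z-y}=W(y)\sclr yz<W(y).
\end{equation}
So $Z_G$ has at most one point. It has exactly one if $D_G\neq\emptyset$, because $F_G$ then attains a positive maximum. Thus $\EE[\#Z_G]=\mathcal G(C)$.

By \eqref{eq:sign}, the quantity $\det(sI+M)=s^2+s\tr M+\det M$ is positive. Taking it as $\psi$ in Lemma \ref{lem:kacrice} and using \eqref{eq:moments}, we find
\[
\EE[\#Z_G]=2\int_C(s^2+2sH+S)\dd\mu.
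\]
With Lemma \ref{lem:ibp}, this proves \eqref{eq:identity}. The inequalities follow since $S\geq0$. If $2p\omega=1$, the continuous function $S$ vanishes identically, and Lemma \ref{lem:rigidity} below shows that $C$ is a wedge. Conversely, wedges satisfy $2p\omega=1$.
\end{proof}

\begin{lemma}\label{lem:rigidity}
Assume \ref{C1} or \ref{C2}. If $S=0$ throughout $C$, then $C$ is a wedge.
\end{lemma}

\begin{proof}
Under \ref{C1}, put $K=C$. In suitable orthonormal coordinates $K=K'\times\RR^{d-m}$, where the closure of $K'\subset\RR^m$ contains no line. We must show that $m\leq2$.

The function $w$ does not depend on the last $d-m$ coordinates. Under \ref{C1}, this is because a non-negative concave function on a line is constant. Under \ref{C2}, it is because $w$ is subadditive and vanishes on $\{0\}\times\RR^{d-m}$. We may thus regard $u$ as a function on $\RR^m$.

Let $n\in\SS^{m-1}$ be such that $\sclr nz>0$ on $\overline{K'}\setminus\{0\}$. Such vectors form a non-empty open set. Put $E=\{u\geq1\}$ under \ref{C1}, and $E=\{u\leq1\}$ under \ref{C2}. If $x_j\in E$ and $|x_j|\to\infty$, every limit point of $\vec x_j$ lies in $\overline{K'}$. This is clear under \ref{C1}, and under \ref{C2} it follows from $w(\vec x_j)\leq1/|x_j|$. Hence $\sclr n{x_j}\to+\infty$, and $\sclr n\cdot$ attains its minimum on the closed set $E$. At a minimum point, $u=1$, and $N=n$ under \ref{C1} while $N=-n$ under \ref{C2}.

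So the image of the Gauss map of the hypersurface $\{u=1\}\subset\RR^m$ has non-empty interior. By Sard's theorem, its differential $-A$ has rank $m-1$ at some point. If $m\geq3$, then $S>0$ at that point by \eqref{eq:sign}, a contradiction.
\end{proof}

\subsection{Complements of convex cones}
Here $F_G$ may have several critical points, and we need to take their indices into account.

\begin{theorem}\label{thm:concave}
Under \ref{C2}, one has $p\leq1/(2\omega)$, with equality if and only if $C$ is a wedge.
\end{theorem}

\begin{proof}
The function $W=w\circ G$ is now convex on $\RR^3$. Its zero set is the closed convex cone $L=G^{-1}(\overline K)$, and $D_G=\SS^2\setminus L$.

We first check that $D_G$ is almost surely connected. By the separation theorem, it is a union of open hemispheres. Two open hemispheres meet unless they are opposite, so $D_G$ can be disconnected only if $L$ is a plane. In that case $G$ maps $L$ into the largest linear subspace $E_0$ of $\overline K$, and the induced map $\RR^3\to\RR^d/E_0$ has rank at most one. If $E_0$ has codimension at least two, this has probability zero. If it has codimension one, then $\overline K$ is a half-space, so $L$ contains a half-space and is not a plane.

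Next, $Z_G$ is almost surely finite. For $y\in Z_G$, convexity reverses the first inequality in \eqref{eq:tangent}, so that $W(z)\geq W(y)\sclr yz$ for all $z\in\RR^3$. In particular $\sclr yz\leq0$ for every $z\in L$. Thus $Z_G$ is a closed subset of a compact part of $D_G$, and its points are isolated by Lemma \ref{lem:kacrice}.

It follows that, almost surely, $-\log F_G$ is a proper Morse function on the connected surface $D_G$, bounded below and with finitely many critical points. Let $n_{\max}$ and $n_{\rm sad}$ be the numbers of local maxima and saddles of $F_G$. As the level $c$ decreases, each local maximum creates a component of $\{F_G\geq c\}$, each saddle lowers the number of components by at most one, and local minima leave it unchanged. For small $c>0$ this set is a deformation retract of $D_G$. Hence
\[
n_{\max}-n_{\rm sad}\leq1.
\]

We can now bound the weights in \eqref{eq:key}. The matrix $M$ is negative semi-definite of size two, so $\det M\geq0$. By \eqref{eq:hessian}, there are three cases.
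\begin{itemize}
\item At a local maximum, $q=1-\det M/|\det(sI+M)|\leq1$.
\item At a saddle, $q=-1-\det M/|\det(sI+M)|\leq-1$.
\item At a local minimum, $sI+M$ is negative definite. Then $\tr M<-2s$, and $q<0$.
\end{itemize}
Therefore $\sum_yq(y)\leq n_{\max}-n_{\rm sad}\leq1$, and \eqref{eq:key} gives $2p\omega\leq1$.

If $2p\omega=1$, then $\sum_yq(y)=1$ almost surely. So almost surely there is no local minimum, and $\det M=0$ at every critical point. Lemma \ref{lem:kacrice} with $\psi=|\det M|$ then shows that $\int_CS\dd\mu=0$, and Lemma \ref{lem:rigidity} applies.
\end{proof}

\subsection{The lower bound by the inradius}
The following is a spherical analogue of Hersch's inequality \cite{He60}. Kasue's Riemannian bound \cite{Ka84} compares $\Theta$ with an equatorial band. On the round sphere one can compare it with a lune instead, which gives the optimal bound for each $r$.

\begin{theorem}\label{thm:inradius}
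Under \ref{C1}, one has $p\geq\pi/(2r)$. Equality holds for wedges.
\end{theorem}

\begin{proof}
A convex wedge has $r=\beta/2$, whence the equality. If $r=\pi/2$, then $C$ is a half-space, so we may assume $r<\pi/2$.

Suppose that $p<\pi/(2r)$, and choose $k>p$ and $\epsilon>0$ with $k(r+\epsilon)<\pi/2$. Let $\delta$ be the spherical distance to $\partial\Theta$. The function $u/\sin(k(\delta+\epsilon))$ is continuous on $\overline\Theta$ and zero on $\partial\Theta$. It attains its maximum $c>0$ at some $y\in\Theta$.

Let $n$ be the inner unit normal of a hyperplane supporting $C$ at a point of $\partial\Theta$ nearest to $y$, and put $\ell(\theta)=\arcsin\sclr n\theta$. Then $\ell\geq\delta$ on $\Theta$, with equality at $y$, and $\ell$ is smooth near $y$. On the sphere near $y$ we therefore have
\[
u\leq c\sin(k(\ell+\epsilon)),
\]
with equality at $y$. Comparing first derivatives shows that $\nabla u(y)$ lies in the plane $P$ spanned by $y$ and $n$. On the unit circle of $P$, the function $\ell$ is an arc-length parameter near $y$, so comparing second derivatives gives $\partial_\ell^2u(y)\leq-k^2u(y)$. The Laplacian of $u|_P$ at $y$ is thus
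\[
\partial_\ell^2u(y)+p^2u(y)<0.
\]
On the other hand $P^\perp\subset N(y)^\perp$, where $\nabla^2u\leq0$ by \eqref{eq:sign}. Hence $\Delta u(y)<0$, which is absurd.
\end{proof}

\subsection{Zero or interior drift: a bound at all times}
Let $\xi$ be a point where $m_1$ attains its maximum.

\begin{theorem}\label{thm:finite}
Assume \ref{C1}, and let $\rho>0$, $v\geq0$ and $t>0$. For all $x\in\rho\xi+\overline C$ and $a\in v\xi+\overline C$,
\[
\PP_x^a[\tau_C>t]\geq\frac{\omega^2}{4}\Big(\omega\min\big\{1,\rho(v+t^{-1/2})\big\}\Big)^{1/(2\omega)}.
\]
\end{theorem}

\begin{proof}
Normalize $u$ by $u(\xi)=1$. Then $\nabla w(\xi)=\xi$, and concavity gives $w(z)\leq\sclr\xi z$ on $C$. Since $C$ lies in a half-space, $p\geq1$. If $Z$ is a standard Gaussian variable, it follows that
\[
\int_Cu^2\dd\mu\leq\tfrac12\EE|Z|^{2p}\leq\tfrac12(2p)^p.
\]
In polar coordinates, the same integral equals $(2\pi)^{-d/2}2^{\alpha_1}\Gamma(\alpha_1+1)/m_1(\xi)^2$.

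For $\lambda>0$, all terms in the series \eqref{eq:series} for $f(\xi,\lambda\xi)$ are non-negative. Keeping only the first one, we get
\[
f(\xi,\lambda\xi)\geq\frac{e^{-\lambda}\lambda^p}{\int_Cu^2\dd\mu}\geq2e^{-\lambda}\Big(\frac\lambda{2p}\Big)^p.
\]
For $\lambda\leq1$ we use Theorem \ref{thm:convex}, both in the base and in the exponent. For $\lambda>1$ we use Lemma \ref{lem:bridge}(c). This yields
\begin{equation}\label{eq:diagonal}
f(\xi,\lambda\xi)\geq\frac2e\big(\omega\min\{1,\lambda\}\big)^{1/(2\omega)}.
\end{equation}

Write $B_t/t=a+x/t+g/\sqrt t$, where $g$ has law $\mu$. On the event $\{g\in\xi+C\}$, Lemma \ref{lem:bridge}(c) and scaling give $f(x,B_t/t)\geq f(\xi,\lambda\xi)$ with $\lambda=\rho(v+t^{-1/2})$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:shift}
\omega^2=\Big(\int_{\xi+C}e^{\sclr\xi z-1/2}\dd\mu(z)\Big)^2\leq e\,\mu(\xi+C).
\end{equation}
The theorem follows from Lemma \ref{lem:bridge}(a), \eqref{eq:diagonal}, \eqref{eq:shift} and $2/e^2>1/4$.
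\end{proof}

For a wedge and $v=0$, the bound has the true order $t^{-1/(4\omega)}$ as $t\to\infty$. Since it does not involve $d$, it also applies to infinitely many constraints.

\begin{corollary}
Let $I$ be countable, and let $(Z_t(i))_{t\geq0,\,i\in I}$ be a centered Gaussian process, continuous in $t$, with covariance $\min(t,t')R(i,i')$ and $R(i,i)>0$. Assume that $\omega=\PP[Z_1(i)>0\text{ for all }i]$ is positive. Then for every $T\geq1$,
\[
\PP\big[Z_t(i)>0\text{ for all }i\in I\text{ and }t\in[1,T]\big]\geq\frac{\omega^{4+1/(2\omega)}}{11}\,T^{-1/(4\omega)}.
\]
\end{corollary}

\begin{proof}
If $I$ is finite, we can write $Z_t(i)=\sclr{n_i}{B_t}$ with $B_0=0$, and the constraints define a cone of type \ref{C1} and solid angle $\omega$. Apply the Markov property at time $1$ on the event $\{B_1\in\xi+C\}$. Then use \eqref{eq:shift}, Theorem \ref{thm:finite} with $\rho=1$ and $v=0$, and $4e<11$. For general $I$, take the limit along an increasing sequence of finite subsets.
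\end{proof}

\subsection{Boundary and exterior drift}
When the drift projects on a boundary point other than the vertex, the results of \cite{GaRa14} require an analytic cone. The next theorem gives only exponents, but it holds for all convex cones.

\begin{theorem}\label{thm:drift}
Assume \ref{C1}, and let $x\in C$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $a\in\partial C$, then $\PP_x^a[B_t\in C]\to\omega_a$ and $\PP_x^a[\tau_C>t]=t^{-p(T_a)/2+o(1)}$.
\item If $a\notin\overline C$, then $\PP_x^a[\tau_C>t\mid B_t\in C]\geq t^{-p(T_a)+o(1)}$.
\end{enumerate}
In both cases $p(T_a)\leq1/(2\omega_a)$, with equality if and only if $T_a$ is a wedge.
\end{theorem}

\begin{proof}
The last sentence is Theorem \ref{thm:convex} applied to $T_a$.

Suppose first that $a\in\partial C$. The sets $\sqrt t(C-a)$ increase to $T_a$, which gives the limit of $\PP_x^a[B_t\in C]$. Moreover $C\subset T_a$ and $T_a+\RR a=T_a$. Hence, by \eqref{eq:tail},
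\[
\PP_x^a[\tau_C>t]\leq\PP_x^0[\tau_{T_a}>t]=O(t^{-p(T_a)/2}).
\]

We prove the two lower bounds together. Fix $\epsilon>0$, and let $\nu$ and $\eta$ be given by Lemma \ref{lem:boundary} below. Set
\[
\begin{array}{lll}
\delta=t^{-1/2},&E_t=C\cap B(b,\delta)&\text{in case (a)},\\
\delta=t^{-1},&E_t=C\cap B(b,\eta)&\text{in case (b)}.
\end{array}
\]
The density $\phi_t$ of $Y_t=B_t/t$ satisfies
\[
\frac{\phi_t(y+\delta\nu)}{\phi_t(y)}=\exp\big(-t\delta\sclr\nu{y-a-x/t}-t\delta^2/2\big).
\]
In both cases this ratio is bounded below on $E_t$ by a positive constant, uniformly in $t\geq1$. By Lemmas \ref{lem:bridge}(a) and \ref{lem:boundary}, for large $t$,
\[
\PP_x^a[\tau_C>t]\geq\int_{E_t}f(x,y+\delta\nu)\,\phi_t(y+\delta\nu)\dd y\geq c\,\delta^{p(T_a)+\epsilon}\,\PP_x^a[Y_t\in E_t].
\]

In case (a), the last probability tends to $\mu(T_a\cap B(0,1))>0$. In case (b), we have $|y-a|^2\geq|b-a|^2+|y-b|^2$ on $C$. So $Y_t$ falls in $E_t$ with probability $e^{-t|b-a|^2/2+o(t)}$, and in $C\setminus E_t$ with probability at most $e^{-t(|b-a|^2+\eta^2)/2+o(t)}$. Thus $\PP_x^a[Y_t\in E_t]\sim\PP_x^a[B_t\in C]$. As $\epsilon$ is arbitrary, the proof is complete.
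\end{proof}

\begin{lemma}\label{lem:boundary}
Assume \ref{C1}, and let $x\in C$, $a\notin C$ and $\epsilon>0$. There exist a unit vector $\nu$ and constants $c,\eta>0$ such that
\[
f(x,y+\delta\nu)\geq c\,\delta^{p(T_a)+\epsilon}\quad\text{for all }y\in C\cap B(b,\eta)\text{ and }\delta\in(0,\eta).
\]
\end{lemma}

\begin{proof}
For small $\sigma>0$, the cone $T'=\{z\in T_a:\operatorname{dist}(z,\partial T_a)>\sigma|z|\}$ satisfies \ref{C1}, because the distance to the boundary is concave on $T_a$. These cones exhaust $T_a$ as $\sigma\downarrow0$. By the variational characterization of $\lambda_1$, we can fix $\sigma$ so that $p'=p(T')\leq p(T_a)+\epsilon$.

The set $\Xi=\overline{T'}\cap\SS^{d-1}$ is a compact subset of $T_a$. Hence $b+R\,\Xi\subset C$ for some $R>0$. For $\eta<\min\{R,1\}$ small enough, the compact set $Q=\overline{B(b,\eta)}+R\,\Xi$ also lies in $C$. Let $y\in C\cap B(b,\eta)$. By convexity, $y+z\in C$ for all $z\in\overline{T'}$ with $|z|\leq R$.

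Let $m'$ be the first eigenfunction of $T'\cap\SS^{d-1}$, and define
\[
h(z)=e^{-\sclr xz}\,|z|^{1-d/2}\,I_{p'+d/2-1}(|x||z|)\,m'(\vec z).
\]
This function is continuous on $\overline{T'}$ and zero on $\partial T'$. By Bessel's equation, it solves $\frac12\Delta h+\sclr x{\nabla h}=0$ in $T'$. By Lemma \ref{lem:bridge}(b), the function $z\mapsto f(x,y+z)$ solves the same equation in $T'\cap B(0,R)$. The maximum principle in this domain gives
\[
f(x,y+z)\geq\frac{\min_Qf(x,\cdot)}{\max_{R\,\Xi}h}\,h(z),
\]
and the constant does not depend on $y$. Finally, for any fixed unit vector $\nu\in T'$, we have $h(\delta\nu)\geq c\,\delta^{p'}$ on $(0,\eta)$.
\end{proof}

\begin{remark}
Part (b) of Theorem \ref{thm:drift} is sharp. Take a planar cone of opening $\beta<\pi$ and a drift in the interior of its polar cone, so that $T_a=C$. By \cite[Theorem 1]{GaRa14}, the non-exit probability has order $t^{-p-1}e^{-t|a|^2/2}$, while $\PP_x^a[B_t\in C]$ has order $t^{-1}e^{-t|a|^2/2}$. Their ratio has order $t^{-1/(2\omega)}$.
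\end{remark}

\begin{remark}
Our sharp comparison with the wedge concerns exponents, and the constant in Theorem \ref{thm:finite} is not optimal. We do not know whether, for a starting point uniform on $\Theta$, the exit time from a convex cone stochastically dominates the exit time from the wedge of the same solid angle.
\end{remark}

\end{document}
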